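# Testing community changes by comparing free energies: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gangrade, Venkatesh, Nazer and Saligrama showed that a change in the communities of $n^{1/2+\gamma}$ vertices of a stochastic block model can be detected at constant signal-to-noise ratio, and they proved matching lower bounds. We give a short, self-contained proof of both of their main theorems. Their two-sample test relies on a community recovery theorem. Ours mixes the two graphs at random and checks whether a free energy drops. Its analysis needs only Jensen's inequality and one exponential moment bound, and it removes their restrictions on the degrees. A variant runs in polynomial time.

## 1. Introduction

### The problems

Let $n$ be even and let $a,b\ge0$ with $0<a+b<n/4$. Put
$$p=\frac{a+b}{2n},\qquad \theta=\frac{a-b}{2n},\qquad \Lambda=\frac{(a-b)^2}{a+b}.$$
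For $x\in\{\pm1\}^n$, let $P_x$ be the law of the graph that contains each pair $ij$ independently with probability $p+\theta x_ix_j$. Call $x$ *balanced* if $\sum_i x_i=0$. Let $d(x,y)$ be the smaller of the Hamming distances from $x$ to $y$ and to $-y$.

In the following two problems, $n,a,b,s$ are given and all label vectors are balanced.

* **Goodness of fit.** Given $x_0$ and $G\sim P_x$, test $d(x,x_0)=0$ against $d(x,x_0)\ge s$. The risk of a test is its false alarm probability plus its largest missed detection probability. The minimax risk is $R_{\rm GoF}$.
* **Two-sample testing.** Given independent $G\sim P_x$ and $H\sim P_y$, test $d(x,y)=0$ against $d(x,y)\ge s$. The risk of a test is its largest error probability. The minimax risk is $R_{\rm TST}$.

Tests may be randomized, as in [1]. Distances between balanced vectors are even, so rounding $s$ up to an even integer changes neither problem. We therefore take $s$ even, with $2\le s\le n/2$.

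### Previous results

The main theorems of [1] are the following. That paper assumes $a/b=\Theta(1)$ throughout.

**Theorem A** ([1, Theorem 1]). *If $s\Lambda\ge C\log(2/\delta)$ and $\Lambda\ge C(n/s^2)\log(2/\delta)$, then $R_{\rm GoF}\le\delta$. Conversely, $R_{\rm GoF}\le\delta\le1/4$ requires $s\Lambda\ge C'\log(1/\delta)$ and $\Lambda\ge C'\log(1+n/s^2)$.*

**Theorem B** ([1, Theorem 2]). *Fix $\gamma>0$. If $s\ge n^{1/2+\gamma}$, $C'\le a,b\le(n/2)^{1/3}$ and $\Lambda\ge C$, then $R_{\rm TST}\le4/n$. Conversely, for $n\ge200$ and $s<(\frac12-c')n$, the bound $R_{\rm TST}\le1/4$ requires $\Lambda\ge c$.*

The hardest part is the upper bound in Theorem B. The proof in [1] splits the edges of $G$ in two and applies the partial recovery theorem of Chin, Rao and Vu [2] to one half. It then controls the dependence between the halves and studies how the misclassified vertices overlap the changed ones.

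The lower bounds in [1] take three separate arguments. These use an eight-class edge count, a Hellinger computation, Hoeffding's comparison theorem for sampling without replacement, Stirling estimates and a bound from [3].

I know of no other proof of these theorems. The spectral tests for equality of communities in [4, 5] require growing degrees.

### What is new

We prove the following explicit form of Theorems A and B. The constants are not optimized.

**Theorem.**

1. $R_{\rm GoF}\le2\exp\big(-s^2\Lambda/(32n)\big)$.
2. *If $\Lambda\ge6400$, then* $R_{\rm TST}\le2\exp\big(-s^2\Lambda/(8192n)\big)$.
3. *Let $a,b>0$ and $\kappa=(a+b)/\min(a,b)$. If $R_{\rm GoF}\le\delta\le1/2$, then*
$$2\kappa s\Lambda\ge\log\frac1\delta\qquad\text{and}\qquad 6\kappa\Lambda\ge\log\Big(1+\frac n{s^2}\log\frac1\delta\Big).$$
4. *If $\Lambda\le1/7$, then* $R_{\rm TST}>1/4$.

Parts 1 and 3 give Theorem A, since $\kappa=O(1)$ there and $\log(1/\delta)\ge1$ for $\delta\le1/4$.

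Parts 2 and 4 give Theorem B. Indeed, $s\ge n^{1/2+\gamma}$ implies $s^2/n\ge n^{2\gamma}\ge2\gamma\log n$, so $\Lambda\ge\max(6400,4096/\gamma)$ gives $R_{\rm TST}\le2/n$. For $n\ge n_0(\gamma)$, the condition $\Lambda\ge6400$ suffices. The upper bound no longer needs $C'\le a,b\le(n/2)^{1/3}$, and the lower bound holds for all $n$ and $s$.

The main novelty is the proof of part 2. It uses no recovery theorem, no sample splitting, and not even balance. The test never estimates a partition, which answers a question posed in the section on future work in [1]. All three lower bounds come from one second moment inequality, with priors built from independent choices so that the computations are short.

Sections 2–4 contain the whole proof. Theorems A and B do not concern running time, but the tests of [1] are efficient, so Section 5 adds a polynomial-time version of ours.

Several ingredients are standard. Swapping entries between two networks is the randomization used by Auerbach [6]. Montanari and Sen [7] use the value of a convex program to test for the presence of communities. Comparing free energies after adding vertices is the idea of the cavity method; see [8]. Lemma 1 is the usual martingale bound [9]. Lemma 4 is the usual second moment method, and the comparison with Erdős–Rényi graphs in part 4 follows [1, 3, 10].

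## 2. Concentration and the goodness-of-fit test

Since $e^t\le1+t+t^2$ for $|t|\le1$,
$$\mathbb Ee^\xi\le\exp(\mathbb E\xi^2)\qquad\text{whenever }\mathbb E\xi=0\text{ and }|\xi|\le1.\tag{1}$$
Put $\beta=(a+b)^{-1/2}$. Every graph $G$ in our upper bounds has independent edges with probabilities at most $(a+b)/n$. Its edge indicators therefore satisfy $\operatorname{Var}(\beta G_e)\le1/n$.

**Lemma 1.** *Let $G$ be such a graph, and suppose that $h(G)$ changes by at most $\beta$ when one edge is added or removed. For $0\le u\le n\sqrt\Lambda$, each of the events $h-\mathbb Eh\ge u$ and $h-\mathbb Eh\le-u$ has probability at most $e^{-u^2/(2n)}$.*

*Proof.* Reveal the pairs one at a time. The martingale increment of $h$ at the pair $e$ is $c_e(G_e-\mathbb EG_e)$, where $c_e$ depends only on earlier pairs and $|c_e|\le\beta$. Let $\lambda=u/n$. Then $\lambda\beta\le1$, because $\Lambda\le a+b$. Applying (1) conditionally to each of the at most $n^2/2$ increments gives
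$$\mathbb Ee^{\pm\lambda(h-\mathbb Eh)}\le e^{\lambda^2n/2}.$$
Markov's inequality finishes the proof. ∎

Put $\tau=\sqrt\Lambda/(2n)$, and define the normalized adjacency matrix $A(G)$ by
$$A(G)_{ij}=\operatorname{sgn}(a-b)\,\beta\,(G_{ij}-p)\quad(i\ne j),\qquad A(G)_{ii}=\tau.$$
Under $P_x$ its mean is $\tau xx^{\mathsf T}$.

**Proof of part 1.** Let $h(G)=\frac12x_0^{\mathsf T}A(G)x_0$. If $d(x,x_0)=k$, then
$$\mathbb Eh=\tfrac12\tau(n-2k)^2=\tfrac12\tau n^2-2\tau k(n-k).$$
Under the alternative, the mean thus drops by at least $\tau ns=s\sqrt\Lambda/2$. Reject when $h\le\frac12\tau n^2-s\sqrt\Lambda/4$, and apply Lemma 1 with $u=s\sqrt\Lambda/4$. ∎

## 3. The two-sample test

The *free energy* of a real symmetric matrix $M$ is
$$\Phi(M)=\log\mathbb E_z\exp\big(\tfrac12z^{\mathsf T}Mz\big),$$
where $z$ is a uniformly random sign vector of the matching dimension.

> **The test.** Form a graph $K$ by copying each pair from $G$ or from $H$, according to independent fair coins. Reject if
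> $$\Phi(A(G))-\Phi(A(K))\ge s\sqrt\Lambda/32.$$

If nothing has changed, then $K$ has the same law as $G$. If $k$ vertices have changed, then in $K$ the signal between these vertices and the others cancels. We show that this lowers the mean free energy by at least a constant times $k\sqrt\Lambda$, while the fluctuations are $O(\sqrt n)$.

We use the following *basic properties*. The function $\Phi$ is convex, and it is invariant under permutations and sign changes of the coordinates. Also
$$\Phi(0)=0,\qquad\Phi(M\oplus0)=\Phi(M),\qquad|\Phi(M)-\Phi(N)|\le\tfrac12\sum_{i,j}|M_{ij}-N_{ij}|.\tag{2}$$
Write $J_r$ for the $r\times r$ all-ones matrix.

**Lemma 2.** *Let $M$ be a symmetric $r\times r$ matrix and let $t\ge0$.*

(a) *Let $W$ be symmetric with zero diagonal and with independent centered entries in $[-1,1]$ above the diagonal. Then*
$$\Phi(M)\le\mathbb E\Phi(M+W)\le\Phi(M)+\sum_{i<j}\mathbb EW_{ij}^2.$$

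(b) $\Phi(tJ_r)\ge tr^2/2-r$.

(c) $\Phi\big((M\oplus0)+tJ_{r+k}\big)\ge\Phi\big(M+t(1+k/r)^2J_r\big)-k$ *for every $k\ge1$.*

*Proof.* (a) The first inequality is Jensen's. For the second, use Jensen's inequality to move the expectation inside the logarithm, and apply (1) to each $z_iz_jW_{ij}$.

(b) Keep only the term $z=(1,\dots,1)$, which has weight $2^{-r}\ge e^{-r}$.

(c) Fix the first $r$ signs and let $m$ be their sum. Of the $2^k$ choices for the other signs, keep only the one in which all equal the sign of $m$ (either sign if $m=0$). This costs a factor $2^{-k}\ge e^{-k}$. Since $|m|\le r$, the resulting vector satisfies
$$z^{\mathsf T}J_{r+k}z=(|m|+k)^2\ge(1+k/r)^2m^2.\qquad∎$$

**Lemma 3.** *If $\Lambda\ge6400$ and $d(x,y)=k\ge1$, then*
$$\mathbb E\Phi(A(G))-\mathbb E\Phi(A(K))\ge k\sqrt\Lambda/16.$$

*Proof.* After reordering the vertices and possibly replacing $y$ by $-y$, the vectors $x$ and $y$ agree exactly on the first $r=n-k$ vertices. Note that $r\ge k$ and $\tau r\ge\sqrt\Lambda/4\ge20$.

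Conjugate $A(G)$ and $A(K)$ by $\operatorname{diag}(x)$, which does not change $\Phi$. Their means become $\tau J_n$ and $\tau(J_r\oplus J_k)$, respectively. Their centered entries have absolute value at most $\beta\le1$ and variance at most $1/n$. Their upper left $r\times r$ blocks have the same law. Write this block as $W+\tau J_r$ with $W$ centered, and define the convex function
$$f(t)=\mathbb E\Phi(W+tJ_r).$$

Condition on the block, and use Lemma 2(a) to remove the noise on the remaining pairs, of which there are at most $kn$. For $K$, this and (2) give
$$\mathbb E\Phi(A(K))\le\mathbb E\Phi\big((W+\tau J_r)\oplus\tau J_k\big)+k\le f(\tau)+\tfrac12\tau k^2+k.\tag{3}$$
For $G$, this and Lemma 2(c) give
$$\mathbb E\Phi(A(G))\ge\mathbb E\Phi\big((W\oplus0)+\tau J_n\big)\ge f((1+\varepsilon)\tau)-k,\tag{4}$$
where $\varepsilon=(1+k/r)^2-1\ge2k/r$.

By Lemma 2(a) and (b), $f(0)\le r/2$ and $f(\tau)\ge\tau r^2/2-r$. Convexity now gives
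$$f((1+\varepsilon)\tau)-f(\tau)\ge\varepsilon\big(f(\tau)-f(0)\big)\ge k(\tau r-3).\tag{5}$$
By (3)–(5) and $k\le r$, the difference of the means is at least
$$k(\tau r/2-5)\ge k\tau r/4\ge k\sqrt\Lambda/16.\qquad∎$$

**Proof of part 2.** The means of $\Phi(A(G))$ and $\Phi(A(K))$ are equal under the null. Under the alternative, the first exceeds the second by at least $s\sqrt\Lambda/16$. In either case, an error forces one of the two variables to deviate from its mean, in a specified direction, by at least $u=s\sqrt\Lambda/64$.

Each of $G$ and $K$ has independent edges, so by (2) Lemma 1 applies to both variables. A union bound gives error probability at most $2e^{-u^2/(2n)}$, as claimed. The dependence between $G$ and $K$ plays no role. ∎

For a deterministic test, replace $\Phi(A(K))$ by its average over the coins. The mean is unchanged, and the exponential moment bound in Lemma 1 still holds by Jensen's inequality.

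## 4. The lower bounds

For a test $\phi$, write $P\phi$ for its probability of rejecting under $P$.

**Lemma 4.** *Let $Q=\bigotimes_e\operatorname{Bern}(q_e)$ with $0<q_e<1$. Let $P$ be the mixture of $\bigotimes_e\operatorname{Bern}(q_e+\eta_e)$ over a random vector $\eta$. With $\eta'$ an independent copy of $\eta$, put*
$$L=\mathbb E\exp\Big(\sum_e\frac{\eta_e\eta'_e}{q_e(1-q_e)}\Big).$$
*Then every test satisfies $(P\phi-Q\phi)^2\le(L-1)\,Q\phi\,(1-Q\phi)$.*

*Proof.* Let $\ell=dP/dQ$. Expanding the square and using independence of the coordinates,
$$\mathbb E_Q\ell^2=\mathbb E\prod_e\Big(1+\frac{\eta_e\eta'_e}{q_e(1-q_e)}\Big)\le L.$$
Here each factor is nonnegative, being the mean of a product of two likelihood ratios. Now apply Cauchy–Schwarz to $P\phi-Q\phi=\operatorname{Cov}_Q(\ell,\phi)$, using $0\le\phi\le1$. ∎

**Proof of part 3.** Take $Q=P_{x_0}$. Match the vertices into $n/2$ couples with opposite labels in $x_0$. Form $s/2$ disjoint groups, each of $m=\lfloor n/s\rfloor\ge n/(2s)$ couples. Choose one couple from each group, uniformly and independently, and let $S$ be their union. Flipping $x_0$ on $S$ gives a balanced vector at distance $s$. Let $P$ be the resulting mixture. For an independent copy $S'$ of $S$, the variable $|S\cap S'|/2$ has law $\operatorname{Bin}(s/2,1/m)$.

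The perturbation $\eta_e$ equals $\pm(a-b)/n$ if $e$ has exactly one endpoint in $S$, and is zero otherwise. Also $q_e(1-q_e)\ge\min(a,b)/(2n)$. Hence only pairs that meet both $S$ and $S'$ contribute to the exponent in $L$, and each contributes at most $\nu/n$, where $\nu=2\kappa\Lambda$.

The number of such pairs is at most $ns$. It is also at most $n|S\cap S'|+s^2$, since such a pair either meets $S\cap S'$ or joins $S$ to $S'$. Therefore $L\le e^{\nu s}$, and
$$L\le e^{\nu s^2/n}\Big(1+\frac{e^{2\nu}-1}m\Big)^{s/2}\le\exp\Big(\frac{s^2}n(\nu+e^{2\nu}-1)\Big)\le\exp\Big(\frac{s^2}n(e^{3\nu}-1)\Big).$$

An optimal test exists by compactness, and it has $Q\phi\le\delta$ and $P\phi-Q\phi\ge1-\delta$. Since $\delta\le1/2$, Lemma 4 gives $(1-\delta)^2\le(L-1)\delta(1-\delta)$, that is, $L\ge1/\delta$. The two upper bounds on $L$ now give the two claims. ∎

**Proof of part 4.** Let $Q$ be the law of two independent Erdős–Rényi graphs with edge probability $p$. Fix any balanced $x,y$, possibly equal.

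By balance, the label patterns $(x_i,y_i)=(+,+)$ and $(-,-)$ occur equally often, as do $(+,-)$ and $(-,+)$. So the vertices can be matched into couples with opposite patterns. Give each couple an independent uniform sign, and multiply both $x$ and $y$ by that sign on the couple. The resulting vectors $X,Y$ are balanced, and $d(X,Y)=d(x,y)$. Let $P$ be the mixture of $P_X\otimes P_Y$.

For an independent copy $(X',Y')$ we have $\langle X,X'\rangle=\langle Y,Y'\rangle=2Z$, where $Z$ is a sum of $n/2$ independent uniform signs. Since $p<1/8$ and $\Lambda\le1/7$, the exponent in $L$ is
$$\frac{\theta^2}{p(1-p)}\sum_{i<j}\big(X_iX_jX_i'X_j'+Y_iY_jY_i'Y_j'\big)=\frac{\Lambda\,(4Z^2-n)}{2n(1-p)}\le\frac{Z^2}{3n}.$$
Let $g$ be an independent standard Gaussian. Using $\cosh t\le e^{t^2/2}$,
$$L\le\mathbb Ee^{Z^2/(3n)}=\mathbb Ee^{gZ\sqrt{2/(3n)}}\le\mathbb Ee^{g^2/6}=\sqrt{3/2}.$$
By Lemma 4, every test has $|P\phi-Q\phi|\le\frac12\sqrt{L-1}<0.24$.

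Apply this once with $x=y$ and once with $d(x,y)=s$. The rejection probabilities under the two mixtures differ by less than $0.48$, so every test has risk at least $0.26$. ∎

This completes the proof of the Theorem, and hence of Theorems A and B.

## 5. Supplement: a polynomial-time test

The test in part 1 is already efficient. In part 2, we replace $\Phi$ by
$$\Psi(M)=\tfrac12\max\big\{\langle M,X\rangle+\log\det X:\ X\succ0,\ X_{ii}=1\text{ for all }i\big\},$$
where $\langle M,X\rangle=\operatorname{tr}(MX)$. This is a form of the log-determinant relaxation of Wainwright and Jordan [11]. The maximum is attained, since the feasible set is bounded and the objective tends to $-\infty$ at its singular boundary. It is a standard determinant maximization problem, and for $|M_{ij}|\le1$ its value can be computed to within $1/2$ in polynomial time [12].

**Proposition.** *Let $\Lambda\ge400^2$. Compute $\Psi(A(G))$ and $\Psi(A(K))$ to within $1/2$, and reject if the first exceeds the second by at least $s\sqrt\Lambda/80$. This test has risk at most $2\exp\big(-s^2\Lambda/(80000n)\big)$.*

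*Proof.* We check that $\Psi$ has the properties used in Section 3, with different constants. Put $\rho=0.9$.

*Basic properties.* A feasible $X$ is a Gram matrix of linearly independent unit vectors. Appending a unit vector multiplies the determinant by its squared distance from the span of the others. This factor is at most $1$, with equality for an orthogonal vector. Hence $\Psi(0)=0$ and $\Psi(M\oplus0)=\Psi(M)$. The Lipschitz bound in (2) follows from $|X_{ij}|\le1$. Convexity and invariance are immediate.

*Lemma 2(a) holds with $4\sum_{i<j}\mathbb EW_{ij}^2$ on the right.* The lower bound is again Jensen's inequality. For the upper bound, let $X$ be optimal for $M$. Stationarity in the off-diagonal entries says that $D=M+X^{-1}$ is diagonal. Thus $2\Psi(M)=\operatorname{tr}D-r+\log\det X$.

For $i\ne j$ and real $w$, put $\Delta=w(e_ie_j^{\mathsf T}+e_je_i^{\mathsf T})$, $v=e_i-\operatorname{sgn}(w)e_j$ and $N=X^{-1}+|w|vv^{\mathsf T}$. Every feasible $Y$ satisfies
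$$\begin{aligned}\langle M+\Delta,Y\rangle+\log\det Y&=\operatorname{tr}D+2|w|-\langle N,Y\rangle+\log\det Y\\&\le\operatorname{tr}D+2|w|-r-\log\det N,\end{aligned}$$
by $\log t\le t-1$ applied to the eigenvalues of $N^{1/2}YN^{1/2}$. Now $\det N=(1+q)/\det X$, where
$$q=|w|\,v^{\mathsf T}Xv=2|w|-2wX_{ij}\in[0,4|w|].$$
Since $\log(1+q)\ge q-q^2/2$, we obtain
$$\Psi(M+\Delta)\le\Psi(M)+|w|-\tfrac12\log(1+q)\le\Psi(M)+wX_{ij}+4w^2.$$
Add the independent entries of $W$ one at a time. At each step the linear term has conditional mean zero, which proves the claim.

*Lemma 2(b) holds in the form $\Psi(tJ_r)\ge\rho^2tr^2/2-r$.* Take $X=\rho^2J_r+(1-\rho^2)I$ and use $1-\rho^2\ge e^{-2}$.

*Lemma 2(c) holds with $1+\rho k/r$ in place of $1+k/r$.* Take unit vectors whose Gram matrix is optimal for the right side. Their sum $m$ satisfies $0<\|m\|\le r$. Append the $k$ unit vectors
$$\rho\,m/\|m\|+\sqrt{1-\rho^2}\,u_j,\qquad j=1,\dots,k,$$
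where the $u_j$ are orthonormal and orthogonal to the old vectors. The determinant is multiplied by $(1-\rho^2)^k\ge e^{-2k}$. The new Gram matrix $Y$ has $\langle J_{r+k},Y\rangle$ equal to the squared norm of the sum of all the vectors. This is at least $(\|m\|+\rho k)^2\ge(1+\rho k/r)^2\|m\|^2$, as required.

*Conclusion.* Repeat the proof of Lemma 3 with $\Psi$, where now $\tau r\ge100$ and $\varepsilon=(1+\rho k/r)^2-1\ge2\rho k/r$. Inequalities (3)–(5) become
$$\begin{aligned}\mathbb E\Psi(A(K))&\le f(\tau)+\tfrac12\tau k^2+4k,\\ \mathbb E\Psi(A(G))&\ge f((1+\varepsilon)\tau)-k,\\ f((1+\varepsilon)\tau)-f(\tau)&\ge\varepsilon\big(\tfrac12\rho^2\tau r^2-3r\big)\ge k(\rho^3\tau r-6).\end{aligned}$$
So the means differ by at least $k(0.229\,\tau r-11)\ge k\tau r/10\ge k\sqrt\Lambda/40$. Under the null they are equal.

An error therefore forces one of two one-sided deviations of size at least $s\sqrt\Lambda/160-\frac12\ge s\sqrt\Lambda/200$. Lemma 1 and a union bound finish the proof. ∎
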